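\documentclass[12pt,paper=a4,headings=small,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\addtokomafont{sectioning}{\normalfont\bfseries}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\AL}{\mathcal{A}}
\newcommand{\BL}{\mathcal{B}}
\newcommand{\ML}{\mathcal{M}}
\newcommand{\Hir}{H^s_{\mathrm{i,r}}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title{\Large A short proof of the convergence of tangent-point gradient flows}
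\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Döhrer and Freches showed that the Sobolev gradient flow of the tangent-point energy $\mathrm{TP}^{(p,2)}$, $4<p<5$, on knots parametrized by arc length converges to a critical point. We give a short proof of their theorem. It rests on one elementary estimate: on each sublevel set, the restricted energy is uniformly convex up to an error measured in $C^1$. The Palais--Smale condition and the Fredholm property of the Hessian both follow from it in a few lines. We need neither a formula for the second variation nor any regularity theory for critical points.

\tableofcontents

\section{Introduction}

A knot energy assigns large values to curves that are close to intersecting themselves. Decreasing it should therefore improve the shape of a knot without changing its type. This idea goes back to Fukuhara \cite{Fuk88} and O'Hara \cite{OHa91}. The \emph{tangent-point energies} originate in work of Buck and Orloff \cite{BO95} and of Gonzalez and Maddocks \cite{GM99}. Strzelecki and von der Mosel established their self-avoidance \cite{SM12}, and Blatt identified their energy spaces \cite{Bla13}.

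Blatt and Reiter \cite{BR15} enlarged this family so that it contains energies whose natural domain lies in a Hilbert space. These are the subject of this article. Throughout, we fix
\[
 \T\ceq\R/\Z,\qquad n\ge2,\qquad p\in(4,5),\qquad s\ceq\tfrac{p-1}{2}\in(\tfrac32,2),
\]
and for an injective, regular curve $\gamma\in H^s\ceq H^s(\T,\R^n)$ we put
\begin{equation}\label{eq:energy}
 E(\gamma)\ceq\mathrm{TP}^{(p,2)}(\gamma)
 =\int_\T\int_\T
 \frac{\bigl|P^\perp_{\gamma'(x)}(\gamma(y)-\gamma(x))\bigr|^2}{|\gamma(y)-\gamma(x)|^p}
 \,|\gamma'(x)|\,|\gamma'(y)|\dd y\dd x .
\end{equation}
Here $P_z^\perp\ceq I-|z|^{-2}z\otimes z$ for $z\in\R^n\setminus\{0\}$.

Gradient flows of knot energies have been studied for several choices of metric. Blatt \cite{Bla18} proved convergence of the $L^2$-flow of O'Hara's energies with the help of a \L{}ojasiewicz--Simon inequality. Flows in Sobolev spaces were constructed in \cite{RS21,KSSM23,MSM23}. For the bending energy, Okabe and Schrader \cite{OS23} proved convergence of a Sobolev flow. Freches, Schumacher, Steenebrügge and von der Mosel \cite{FSSM25} then verified the Palais--Smale condition for $E$ on curves parametrized by arc length, and deduced that the flow exists for all times and converges along a sequence of times. Finally, Döhrer and Freches \cite{DF25} obtained convergence of the whole trajectory.

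The proof in \cite{DF25} takes the subconvergence from \cite{FSSM25} and adds two facts: $E$ is analytic, and its Hessian at a critical point is Fredholm. For the second fact, the second variation is computed and compared term by term with the Riemannian metric of \cite{DRS25}. This uses the $C^\infty$-smoothness of constrained critical points, and a multiplier theorem that replaces the arc-length constraint by a length constraint. Both are taken from \cite{FSSM25}. We replace the Fredholm argument and all these inputs by a single inequality.

To state it, we introduce the sets
\begin{align*}
 \Hir&\ceq\{\gamma\in H^s \mid \gamma\text{ is injective and }\gamma'\text{ has no zero}\},\\
 \AL^s&\ceq\{\gamma\in\Hir \mid |\gamma'|\equiv1\},\qquad
 \AL^s_0\ceq\{\gamma\in\AL^s \mid \gamma(0)=0\}.
\end{align*}
The letter $\ML$ stands for either of the manifolds $\AL^s$ and $\AL^s_0$. We fix any inner product $\langle\cdot,\cdot\rangle$ that induces the topology of $H^s$, and write $\|\cdot\|$ for its norm. We denote by $\nabla E(\gamma)\in T_\gamma\ML$ the gradient of the \emph{restriction} $E|_\ML$, and by $DE$ the unconstrained derivative. The inequality, proved in Proposition~\ref{prop:convex}, reads
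\begin{equation}\label{eq:convex}
 E(\eta)\ge E(\gamma)+\langle\nabla E(\gamma),\eta-\gamma\rangle
 +c\,\|\eta-\gamma\|^2-C\,\|\eta-\gamma\|_{C^1}^2 .
\end{equation}
It holds for all $\gamma,\eta$ in a sublevel set of $E|_\ML$. Applied to two members of a Palais--Smale sequence, it turns convergence in $C^1$ into convergence in $H^s$. Applied to a critical point and a nearby curve, it gives a G\aa{}rding inequality for the Hessian. In this way we recover the following results, which are Theorems 1.1, 1.3, 1.4 and 1.5 of \cite{DF25}.

\begin{theorem}\label{thm:analytic}
 The energy $E$ is real analytic on the open set $\Hir\subset H^s$.
\end{theorem}

\begin{theorem}\label{thm:fredholm}
 Let $\gamma$ be a critical point of $E|_\ML$. Then the Hessian of $E|_\ML$ at $\gamma$ is a Fredholm operator $T_\gamma\ML\to(T_\gamma\ML)^*$ of index zero. The same holds for the restriction of the form $D^2E(\gamma)$ to $T_\gamma\ML$.
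\end{theorem}

\begin{theorem}[\L{}ojasiewicz--Simon gradient inequality]\label{thm:LS}
 For each critical point $\gamma$ of $E|_\ML$ there exist $Z>0$, $\delta\in(0,1]$ and $\theta\in[\frac12,1)$ with
 \[
  \|\nabla E(\eta)\|\ge Z\,|E(\eta)-E(\gamma)|^\theta
 \]
 for all $\eta\in\ML$ satisfying $\|\eta-\gamma\|<\delta$, and in particular whenever $\dist_\ML(\eta,\gamma)<\delta$.
\end{theorem}

The main theorem is the last one. We also reprove its existence statement, which is due to \cite[Theorem 1.7]{FSSM25}.

\begin{theorem}[Convergence of the flow]\label{thm:main}
 Let $\ML=\AL^s_0$. For every $\gamma_0\in\AL^s_0$, the problem
 \begin{equation}\label{eq:flow}
  \dot\xi(t)=-\nabla E(\xi(t)),\qquad \xi(0)=\gamma_0,
 \end{equation}
 has a unique solution $\xi\colon[0,\infty)\to\AL^s_0$. This solution has finite length. As $t\to\infty$, it converges in $H^s$ and in the Riemannian distance to a critical point $\gamma_\infty\in\AL^s_0$ of $E|_{\AL^s_0}$.
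\end{theorem}

Our contribution is the estimate \eqref{eq:convex} and its twofold use. Its proof is short because any error of size $\|h\|_{C^1}\|h\|$, where $h=\eta-\gamma$, can be absorbed. Such bounds require no extra smoothness of $\gamma$. The error caused by the constraint is of this size too, since $\gamma'\cdot h'=-\frac12|h'|^2$ for two curves of unit speed.

Several other ideas are borrowed. The route from analyticity and the Fredholm property to convergence is the one taken in \cite{OS23,DF25}. Our proof of analyticity condenses the factorization of the integrand into bounded and square-integrable parts in \cite[Section 2]{DF25}. The principal part of $E$ and the bounds on sublevel sets are due to Blatt and Reiter \cite{BR15}, and the energy is written in terms of averages of $\gamma'$ in \cite{BRSV21}. Apart from textbook analysis, the only result we use without proof is Theorem~\ref{thm:abstract} below, which \cite{DF25} uses as well.

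\subsection{Preliminaries on the function spaces}

A dot denotes the Euclidean inner product, and matrices carry the Frobenius norm. On $\Omega\ceq\T\times[-\frac12,\frac12]$ we use the measure
\[
 \dd\mu\ceq|w|^{2-p}\dd w\dd x ,
\]
which is invariant under the \emph{flip} $(x,w)\mapsto(x+w,-w)$. The norm of $L^2(\mu)$ is written $\|\cdot\|_\mu$. With $\Delta_wg(x)\ceq g(x+w)-g(x)$, the Gagliardo seminorm of $H^{s-1}$ is $[g]\ceq\|\Delta_wg(x)\|_\mu$. Morrey's inequality states that
\begin{equation}\label{eq:morrey}
 |\Delta_wg(x)|\le C\,[g]\,|w|^{s-3/2}.
\end{equation}
Thus $H^s$ embeds compactly into $C^1$, and $\|h\|$ is equivalent to $\|h\|_{C^1}+[h']$. We equip $H^{s-1}$ with the norm $\|g\|_\infty+[g]$. The elementary bound $[fg]\le\|f\|_\infty[g]+\|g\|_\infty[f]$ shows that multiplication is continuous on $H^{s-1}$, and that
\begin{equation}\label{eq:square}
 \bigl\|\,|h'|^2\bigr\|_{H^{s-1}}\le C\,\|h\|_{C^1}\|h\|\qquad\text{for all }h\in H^s.
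\end{equation}

\subsection{Preliminaries on the \L{}ojasiewicz--Simon inequality}

A map between Banach spaces is \emph{analytic} if it is locally the sum of a norm-convergent power series. Bounded multilinear maps and compositions of analytic maps are analytic, and the implicit function theorem holds in this class; see \cite{Whi65}.

The gradient inequality for analytic functions is due to \L{}ojasiewicz \cite{Loj65} in finite dimensions and to Simon \cite{Sim83} in infinite dimensions. We need the Hilbert space case of a version by Feehan and Maridakis. The embedding $Y\subset Y^*$ required there is given by the Riesz map.

\begin{theorem}[{\cite[Theorem 1]{FM20}}]\label{thm:abstract}
 Let $F$ be a real analytic function on a neighborhood of $0$ in a real Hilbert space $Y$. Suppose that $DF(0)=0$ and that $D^2F(0)\colon Y\to Y^*$ is Fredholm of index zero. Then there are $Z>0$ and $\theta\in[\frac12,1)$ such that
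 \[
  \|DF(v)\|_{Y^*}\ge Z\,|F(v)-F(0)|^\theta
 \]
 for all $v$ in a neighborhood of $0$.
\end{theorem}

\section{Analyticity}\label{sec:analytic}

We first write $E$ as a quadratic expression whose coefficients are controlled by the $C^1$-norm. For $h\in H^s$ and $g\in H^{s-1}$, define the following functions of $(x,w)\in\Omega$:
\begin{align*}
 Qh&\ceq\int_0^1h'(x+tw)\dd t, & Jh&\ceq\bigl(h'(x),\,h'(x+w),\,Qh\bigr),\\
 Lh&\ceq Qh-h'(x)=\int_0^1\Delta_{tw}h'(x)\dd t, & Ng&\ceq\int_0^1|\Delta_{tw}g(x)|\dd t .
\end{align*}
For $w\ne0$ we have $Qh=\Delta_wh(x)/w$, so $Qh$ is invariant under the flip. The map $J\colon H^s\to C(\Omega,\R^{3n})$ is linear, and $|Jh|\le\sqrt3\,\|h\|_{C^1}$. A curve $\gamma\in H^s$ belongs to $\Hir$ exactly if $J\gamma$ takes its values in $(\R^n\setminus\{0\})^3$. As $\Omega$ is compact, $\Hir$ is open.

\begin{lemma}\label{lem:L}
 We have $\|Ng\|_\mu\le[g]$ and $\frac12[h']\le\|Lh\|_\mu\le[h']$.
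\end{lemma}

\begin{proof}
 Jensen's inequality and the substitution $z=tw$ give $\|Ng\|_\mu^2\le[g]^2\int_0^1t^{p-3}\dd t\le[g]^2$. Since $|Lh|\le Nh'$, this also bounds $Lh$ from above. The lower bound follows from
 \[
  \Delta_wh'(x)=Lh(x,w)-Lh(x+w,-w)
 \]
 and the flip invariance of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
 For $z=(z_1,z_2,z_3)\in(\R^n\setminus\{0\})^3$ consider the symmetric matrix
 \[
  b(z)\ceq|z_1|\,|z_2|\,|z_3|^{-p}P^\perp_{z_1},
 \]
 and set $b_\gamma\ceq b\circ J\gamma$. The trilinear form $\BL(A,U,V)\ceq\int_\Omega AU\cdot V\dd\mu$ satisfies $|\BL(A,U,V)|\le\|A\|_\infty\|U\|_\mu\|V\|_\mu$. Because $P^\perp_{\gamma'(x)}\Delta_w\gamma(x)=wP^\perp_{\gamma'(x)}L\gamma$, the definition \eqref{eq:energy} becomes
 \begin{equation}\label{eq:rep}
  E(\gamma)=\BL(b_\gamma,L\gamma,L\gamma).
 \end{equation}
 By Lemma~\ref{lem:L}, it remains to see that $\gamma\mapsto b_\gamma\in C(\Omega,\R^{n\times n})$ is analytic. The entries of $b(z)$ are polynomials in $z$ and in real powers of $|z_1|^2$, $|z_2|^2$ and $|z_3|^2$. Every real power is analytic on the positive functions in the Banach algebra $C(\Omega)$, since
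 \[
  (f+g)^\alpha=f^\alpha\sum_{k\ge0}\binom{\alpha}{k}\Bigl(\frac gf\Bigr)^k
  \qquad\text{for }\|g\|_\infty<\min f. \qedhere
 \]
\end{proof}

Differentiating \eqref{eq:rep} yields
\begin{equation}\label{eq:DE}
 DE(\gamma)h=\BL\bigl(Db(J\gamma)Jh,L\gamma,L\gamma\bigr)+2\,\BL(b_\gamma,L\gamma,Lh).
\end{equation}

Next we turn to the constraint. The manifold structure is known from \cite{FSSM25,DF25}, and right inverses of the kind below appear in \cite{SSW22,RS21}. We include the proof because we need a uniform bound.

\begin{lemma}\label{lem:manifold}
 Let $X\ceq H^s$ if $\ML=\AL^s$, and $X\ceq\{h\in H^s\mid h(0)=0\}$ if $\ML=\AL^s_0$.
 \begin{enumerate}
  \item[(i)] For each $\gamma\in\ML$ there is a linear operator $R_\gamma\colon H^{s-1}(\T,\R)\to X$ with $\gamma'\cdot(R_\gamma f)'=f$. Its norm is bounded in terms of an upper bound for $[\gamma']$.
  \item[(ii)] The set $\ML$ is an analytic submanifold of $X$ with $T_\gamma\ML=\{h\in X\mid\gamma'\cdot h'\equiv0\}$.
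 \end{enumerate}
\end{lemma}

\begin{proof}
 (i) Put $\Theta\ceq\int_\T P^\perp_{\gamma'}\dd x$ and let $e$ be a unit vector. The function $e\cdot\gamma'$ has mean zero, so it vanishes somewhere. By \eqref{eq:morrey}, we have $|e\cdot\gamma'|\le\frac12$ on an interval whose length $\ell>0$ depends only on the bound for $[\gamma']$. Hence $e\cdot\Theta e=\int_\T(1-(e\cdot\gamma')^2)\dd x\ge\frac34\ell$, which bounds $\Theta^{-1}$. Define
 \[
  R_\gamma f(x)\ceq\int_0^x\bigl(f\gamma'-P^\perp_{\gamma'}a\bigr)\dd y,
  \qquad a\ceq\Theta^{-1}\int_\T f\gamma'\dd y .
 \]
 The choice of $a$ makes $R_\gamma f$ periodic, and clearly $\gamma'\cdot(R_\gamma f)'=f$. The norm bound follows from the continuity of multiplication on $H^{s-1}$.

 (ii) Within the open set $X\cap\Hir$, the set $\ML$ is the zero set of the continuous polynomial map $\Phi(\gamma)\ceq\frac12(|\gamma'|^2-1)\in H^{s-1}(\T,\R)$. Its derivative $D\Phi(\gamma)h=\gamma'\cdot h'$ has the right inverse $R_\gamma$, so the analytic implicit function theorem applies.
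\end{proof}

In particular, $\nabla E$ is a smooth vector field on $\ML$. Moreover, each $\gamma\in\ML$ has an analytic \emph{local parametrization} $\psi$. This is a diffeomorphism from a neighborhood of $0$ in $T_\gamma\ML$ onto a neighborhood of $\gamma$ in $\ML$, with $\psi(0)=\gamma$ and $D\psi(0)v=v$. If $\gamma$ is critical, the Hessian of $E|_\ML$ at $\gamma$ is $\Hess_\gamma\ceq D^2(E\circ\psi)(0)$.

\section{The Fredholm property}\label{sec:fredholm}

We now prove \eqref{eq:convex} and derive the Palais--Smale condition and the Fredholm property from it. For $\Lambda>0$ let
\[
 K_\Lambda\ceq\{\gamma\in\ML\mid E(\gamma)\le\Lambda\}.
\]
The positive constants $c$ and $C$ may change from line to line. They depend only on $\Lambda$, $p$, $n$ and the inner product.

The first lemma is \cite[Theorem 1.1 and Proposition 2.7]{BR15}. For completeness, we give a short version of the symmetrization and scaling arguments used there.

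\begin{lemma}[Blatt--Reiter]\label{lem:bounds}
 Every $\gamma\in K_\Lambda$ satisfies $[\gamma']\le C$ and $c\le|Q\gamma|\le1$. In particular, $K_\Lambda$ is closed in $H^s$.
\end{lemma}

\begin{proof}
 Write $u\ceq\gamma'$, $\Pi\ceq u\otimes u$ and $e\ceq Q\gamma/|Q\gamma|$. Unit vectors $a,\tilde a$ satisfy
 \begin{equation}\label{eq:proj}
  |a\otimes a-\tilde a\otimes\tilde a|^2=2\bigl(1-(a\cdot\tilde a)^2\bigr)=2\,|P_a^\perp\tilde a|^2 .
 \end{equation}
 Clearly $|Q\gamma|\le1$, so $\|\Pi(x)-e\otimes e\|_\mu^2\le2E(\gamma)$. Since $e$ and $\mu$ are flip invariant, we get $[\Pi]^2\le8\Lambda$. By \eqref{eq:morrey} there is $\rho\in(0,\frac14]$, independent of $\gamma$, such that $|\Delta_w\Pi|\le\frac14$ for $|w|\le\rho$. For these $w$, the product $u(x)\cdot u(x+w)$ does not vanish by \eqref{eq:proj}, so it is positive by continuity. Using \eqref{eq:proj} again, we find
 \[
  |\Delta_wu|\le|\Delta_w\Pi|\le\tfrac14\qquad\text{for }|w|\le\rho .
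 \]
 Consequently $[u]^2\le8\Lambda+4\mu(\{|w|>\rho\})\le C$, and $|Q\gamma|\ge\frac34$ for $|w|\le\rho$.

 Now let $(x,y)$ minimize $|\gamma(y)-\gamma(x)|$ subject to $\dist_\T(x,y)\ge\rho$, and let $d>0$ be the minimum. We have to show $d\ge c$, and may assume $d<\frac34\rho$. Then $\dist_\T(x,y)>\rho$, so $u(x)$ is orthogonal to the chord $\gamma(y)-\gamma(x)$. Moving $x$ and $y$ by at most $d/8$ each changes the chord by at most $d/4$ and $u(x)$ by at most $1/4$. The new chord therefore has length at most $2d$, and its component normal to the new tangent has length at least $d/2$. Integration over these pairs gives
 \[
  \Lambda\ge(d/4)^2(d/2)^2(2d)^{-p}=2^{-6-p}d^{4-p}.
 \]
 Since $p>4$, it follows that $d\ge c$.

 Finally, an $H^s$-limit of curves in $K_\Lambda$ has unit speed and inherits the bound $|Q\gamma|\ge c$. Hence it lies in $\ML$, and it lies in $K_\Lambda$ because $E$ is continuous.
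\end{proof}

The next proposition is the core of the argument.

\begin{proposition}[Convexity up to a $C^1$-error]\label{prop:convex}
 For every $\Lambda>0$ there are $c,C>0$ such that \eqref{eq:convex} holds for all $\gamma,\eta\in K_\Lambda$.
\end{proposition}

\begin{proof}
 Put $h\ceq\eta-\gamma$ and $\eps\ceq\|h\|_{C^1}$, so that $\eps\le C\|h\|$. By Lemmas \ref{lem:L} and~\ref{lem:bounds}, the quantities $[\gamma']$, $[\eta']$, $[h']$ and $\|L\gamma\|_\mu$ are at most $C$. From $|\gamma'|=|\eta'|=1$ we obtain
 \begin{equation}\label{eq:secant}
  \eta'\cdot h'=-\gamma'\cdot h'=f,\qquad\text{where }f\ceq\tfrac12|h'|^2 .
 \end{equation}

 \emph{Step 1: Expanding the energy.}
 Inserting $L\eta=L\gamma+Lh$ into \eqref{eq:rep} and using \eqref{eq:DE} gives the identity
 \begin{align*}
  E(\eta)-E(\gamma)-DE(\gamma)h
  &=\BL(b_\eta,Lh,Lh)+2\,\BL(b_\eta-b_\gamma,L\gamma,Lh)\\
  &\quad+\BL\bigl(b_\eta-b_\gamma-Db(J\gamma)Jh,L\gamma,L\gamma\bigr).
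 \end{align*}
 By Lemma~\ref{lem:bounds}, $J\gamma$ and $J\eta$ take values in a fixed compact subset of $(\R^n\setminus\{0\})^3$. Near this set, $b$ agrees with a smooth, compactly supported function on $\R^{3n}$. Taylor's theorem for that function gives the pointwise bounds
 \[
  |b_\gamma|+|Db(J\gamma)|\le C,\qquad
  |b_\eta-b_\gamma|\le C\eps,\qquad
  |b_\eta-b_\gamma-Db(J\gamma)Jh|\le C\eps^2 .
 \]
 The first bound and \eqref{eq:DE} show that $\|\nabla E(\gamma)\|\le\|DE(\gamma)\|_{(H^s)^*}\le C$. The other two yield
 \begin{equation}\label{eq:step1}
  E(\eta)-E(\gamma)-DE(\gamma)h\ge\BL(b_\eta,Lh,Lh)-C\eps\|h\| .
 \end{equation}

 \emph{Step 2: The leading term is coercive.}
 The matrix $b_\eta=|Q\eta|^{-p}P^\perp_{\eta'(x)}$ degenerates only in the direction $\eta'(x)$, and we show that this component of $Lh$ is small. (For tangent vectors $h$, the corresponding cancellation appears in \cite[Section 3]{DF25}.) By \eqref{eq:secant},
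 \[
  \eta'(x)\cdot\Delta_wh'(x)=\Delta_wf(x)-\Delta_w\eta'(x)\cdot h'(x+w),
 \]
 and $|\Delta_wf|\le\eps|\Delta_wh'|$. We replace $w$ by $tw$ and integrate over $t\in[0,1]$. This gives $|\eta'(x)\cdot Lh|\le\eps\,(Nh'+N\eta')$, so $\|\eta'(x)\cdot Lh\|_\mu\le C\eps$ by Lemma~\ref{lem:L}. Using $|Q\eta|\le1$ and the lower bound in the same lemma, we arrive at
 \begin{equation}\label{eq:step2}
  \BL(b_\eta,Lh,Lh)\ge\|Lh\|_\mu^2-\|\eta'(x)\cdot Lh\|_\mu^2
  \ge\tfrac14[h']^2-C\eps^2\ge c\|h\|^2-C\eps^2 .
 \end{equation}

 \emph{Step 3: The difference $h$ is almost tangent.}
 Let $k\ceq R_\gamma f$. Then $h+k\in T_\gamma\ML$ by \eqref{eq:secant}, and $\|k\|\le C\eps\|h\|$ by Lemma~\ref{lem:manifold} and \eqref{eq:square}. Therefore
 \begin{equation}\label{eq:step3}
  DE(\gamma)h=\langle\nabla E(\gamma),h+k\rangle-DE(\gamma)k
  \ge\langle\nabla E(\gamma),h\rangle-C\eps\|h\| .
 \end{equation}

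 Together, \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} give
 \[
  E(\eta)-E(\gamma)-\langle\nabla E(\gamma),h\rangle\ge c\|h\|^2-C\eps\|h\| ,
 \]
 and \eqref{eq:convex} follows from Young's inequality.
\end{proof}

The first consequence is the Palais--Smale condition, originally proved in \cite[Theorem 1.3]{FSSM25}.

\begin{corollary}\label{cor:PS}
 Let $\ML=\AL^s_0$. Every sequence $(\gamma_j)$ in $K_\Lambda$ with $\|\nabla E(\gamma_j)\|\to0$ has a subsequence that converges in $H^s$ to a critical point of $E|_\ML$.
\end{corollary}

\begin{proof}
 Since $\gamma_j(0)=0$, the sequence is bounded in $H^s$ by Lemma~\ref{lem:bounds}. We pass to a subsequence along which $\gamma_j$ converges in $C^1$ and $E(\gamma_j)$ converges in $\R$. By \eqref{eq:convex},
 \[
  c\|\gamma_i-\gamma_j\|^2\le E(\gamma_i)-E(\gamma_j)+C\|\nabla E(\gamma_j)\|+C\|\gamma_i-\gamma_j\|_{C^1}^2\longrightarrow0
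 \]
 as $i,j\to\infty$. The limit lies in the closed set $K_\Lambda$, and it is critical because $\nabla E$ is continuous.
\end{proof}

The second consequence is the Fredholm property.

\begin{proof}[Proof of Theorem~\ref{thm:fredholm}]
 Let $\psi$ be a local parametrization at $\gamma$, let $v\in T_\gamma\ML$, and put $\Lambda\ceq E(\gamma)+1$. We insert $\eta=\psi(tv)=\gamma+tv+O(t^2)$ into \eqref{eq:convex}, divide by $t^2$ and let $t\to0$. As $\nabla E(\gamma)=0$, the result is
 \begin{equation}\label{eq:garding}
  \Hess_\gamma(v,v)\ge c\|v\|^2-C\|v\|_{C^1}^2 .
 \end{equation}
 Fix $r\in(\frac32,s)$, so that $H^r$ embeds into $C^1$. For large $\lambda$, the form $\Hess_\gamma+\lambda\langle\cdot,\cdot\rangle_{H^r}$ is coercive on $T_\gamma\ML$. By the Lax--Milgram lemma, it is an isomorphism $T_\gamma\ML\to(T_\gamma\ML)^*$. It differs from $\Hess_\gamma$ by a compact operator, since $H^s$ embeds compactly into $H^r$. Hence $\Hess_\gamma$ is Fredholm of index zero.

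 For the second assertion, which is not needed later, put $k\ceq D^2\psi(0)(v,v)$. The chain rule gives $\Hess_\gamma(v,v)=D^2E(\gamma)(v,v)+DE(\gamma)k$. Differentiating $|\psi(tv)'|^2=1$ twice in $t$ shows that $\gamma'\cdot k'=-|v'|^2$. Thus $k+R_\gamma(|v'|^2)$ belongs to $T_\gamma\ML$, where $DE(\gamma)$ vanishes. By \eqref{eq:square}, we conclude that $|DE(\gamma)k|\le C\|v\|_{C^1}\|v\|$. By Young's inequality, $D^2E(\gamma)$ then satisfies an estimate of the form \eqref{eq:garding} on $T_\gamma\ML$, and the same argument applies.
\end{proof}

\section{\L{}ojasiewicz--Simon gradient inequality}\label{sec:LS}

What remains is the classical argument of \L{}ojasiewicz and Simon, as in \cite{OS23} and \cite[Section 4]{DF25}.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
 Let $\psi$ be a local parametrization at $\gamma$ and let $Y\ceq T_\gamma\ML$. By Theorems \ref{thm:analytic} and~\ref{thm:fredholm}, the function $F\ceq E\circ\psi$ satisfies the hypotheses of Theorem~\ref{thm:abstract}. For small $v$, the operator $D\psi(v)\colon Y\to T_{\psi(v)}\ML$ has norm at most $2$. With $\eta=\psi(v)$ we obtain
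 \[
  Z\,|E(\eta)-E(\gamma)|^\theta\le\|DF(v)\|_{Y^*}\le2\,\|\nabla E(\eta)\| .
 \]
 These curves $\eta$ fill a neighborhood of $\gamma$ in $\ML$, which proves the inequality with the constant $Z/2$. The last assertion follows from $\|\eta-\gamma\|\le\dist_\ML(\eta,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 \emph{Existence.} The vector field $\nabla E$ is smooth, so \eqref{eq:flow} has a unique maximal solution $\xi\colon[0,T)\to\AL^s_0$. It satisfies $\frac{\dd}{\dd t}E(\xi)=-\|\dot\xi\|^2$. Hence it stays in $K_\Lambda$ with $\Lambda\ceq E(\gamma_0)$, and
 \begin{equation}\label{eq:dissipation}
  \int_0^T\|\dot\xi\|^2\dd t\le\Lambda .
 \end{equation}
 If $T$ were finite, $\xi$ would have length at most $\sqrt{T\Lambda}$. It would then have a limit in the closed set $K_\Lambda$ as $t\to T$, and could be continued. Therefore $T=\infty$.

 \emph{Convergence.} By \eqref{eq:dissipation}, there are times $t_j\to\infty$ with $\|\nabla E(\xi(t_j))\|\to0$. By Corollary~\ref{cor:PS}, we may assume that $\xi(t_j)$ converges to a critical point $\gamma_\infty\in\AL^s_0$. The function $\varphi(t)\ceq E(\xi(t))-E(\gamma_\infty)$ then decreases to $0$. If it vanishes at a finite time, $\xi$ is constant from that time on and we are done. So we assume $\varphi>0$.

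 Let $Z,\delta,\theta$ be the constants of Theorem~\ref{thm:LS} at $\gamma_\infty$. Whenever $\|\xi(t)-\gamma_\infty\|<\delta$, we have
 \begin{equation}\label{eq:length}
  -\frac{\dd}{\dd t}\varphi^{1-\theta}=(1-\theta)\,\varphi^{-\theta}\|\dot\xi\|^2\ge(1-\theta)Z\,\|\dot\xi\| .
 \end{equation}
 Choose $j$ so large that
 \[
  \|\xi(t_j)-\gamma_\infty\|+\frac{\varphi(t_j)^{1-\theta}}{(1-\theta)Z}<\delta .
 \]
 If there were a first time $t>t_j$ with $\|\xi(t)-\gamma_\infty\|=\delta$, then integrating \eqref{eq:length} over $[t_j,t]$ would give $\|\xi(t)-\gamma_\infty\|<\delta$, a contradiction. Thus \eqref{eq:length} holds on $[t_j,\infty)$, and
 \begin{equation}\label{eq:tail}
  \int_t^\infty\|\dot\xi\|\dd\tau\le\frac{\varphi(t)^{1-\theta}}{(1-\theta)Z}\qquad\text{for }t\ge t_j .
 \end{equation}
 So $\xi$ has finite length and converges in $H^s$, necessarily to $\gamma_\infty$. The left-hand side of \eqref{eq:tail} also bounds $\dist_{\AL^s_0}(\xi(t),\gamma_\infty)$.
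\end{proof}

As in \cite{DF25}, the exponent $\theta$ controls the speed of convergence.

\begin{corollary}
 In the situation of Theorem~\ref{thm:main}, let $Z$ and $\theta$ be the constants of Theorem~\ref{thm:LS} at $\gamma_\infty$. As $t\to\infty$,
 \[
  \dist_{\AL^s_0}(\xi(t),\gamma_\infty)=
  \begin{cases}
   O\bigl(\exp(-Z^2t/2)\bigr), & \theta=\frac12,\\[2pt]
   O\bigl(t^{-(1-\theta)/(2\theta-1)}\bigr), & \frac12<\theta<1 .
  \end{cases}
 \]
\end{corollary}

\begin{proof}
 For large $t$, Theorem~\ref{thm:LS} gives $\dot\varphi\le-Z^2\varphi^{2\theta}$. Integrate this inequality and insert the result into \eqref{eq:tail}.
\end{proof}

\end{document}
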